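# Locally indicable groups cannot be built by extensions from a smaller quasivariety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howie conjectured that the locally indicable groups form the smallest extension-closed quasivariety containing the torsion-free abelian groups. Boß recently disproved this using Thompson's group $F$. We show that no enlargement of the starting class repairs the conjecture: one finitely presented locally indicable group lies outside the extension closure of every quasivariety that does not already contain all locally indicable groups. Between any proper subquasivariety and the locally indicable groups there are continuum many extension-closed quasivarieties. We also show that Brodskiĭ's transfinite hierarchy stabilises exactly at the Church–Kleene ordinal, and that membership in his quasivariety is $\Pi^1_1$-complete, even among finitely presented locally indicable groups.

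## 1. Introduction

A group is *locally indicable* if each non-trivial finitely generated subgroup maps onto $\mathbb Z$. Write $\mathcal{LI}$ for the class of these groups.

A *quasivariety* is a class of groups defined by quasi-identities
$$\forall \bar x\ (r_1=\dots=r_k=1\ \to\ w=1).$$
Equivalently, it is a non-empty abstract class closed under subgroups, direct products and ultraproducts. We call it *effective* if it has a recursively enumerable (r.e.) set of first-order axioms.

For a quasivariety $\mathcal K$, let $\mathcal K\mathcal K$ be the class of groups $E$ that have a normal subgroup $N$ with $N,E/N\in\mathcal K$. This class inherits the three closure properties, so it is a quasivariety. Put
$$\mathcal K_0=\mathcal K,\qquad \mathcal K_{\alpha+1}=\mathcal K_\alpha\mathcal K_\alpha,$$
and for a limit ordinal $\lambda$ let $\mathcal K_\lambda$ be the quasivariety generated by $\bigcup_{\alpha<\lambda}\mathcal K_\alpha$. There are only countably many quasi-identities, so this chain stabilises. Its final value $\widetilde{\mathcal K}$ is the smallest extension-closed quasivariety containing $\mathcal K$.

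For the class $\mathfrak A$ of torsion-free abelian groups, this is Brodskiĭ's hierarchy [Br], and $\widetilde{\mathfrak A}$ is *Brodskiĭ's quasivariety*. At limits Brodskiĭ takes subgroups of ultraproducts of earlier groups. These form a quasivariety, so the definitions agree.

### Previous results

Brodskiĭ [Br, Lemma 5] showed that his hierarchy stabilises at some countable ordinal, and that $\widetilde{\mathfrak A}$ is the smallest non-trivial extension-closed quasivariety. In particular $\widetilde{\mathfrak A}\subseteq\mathcal{LI}$. Howie [Ho, p. 62] suggested that equality holds.

Boß [Bo] disproved this. *Boß's criterion* states that $G\notin\widetilde{\mathfrak A}$ if $G$ is finitely presented, is non-abelian, has only abelian proper quotients, and embeds in its commutator subgroup. She applied it to $F$ and to related groups of piecewise linear homeomorphisms, all of which are bi-orderable. To my knowledge, this is the strongest previous result on Howie's question.

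Extension-closed quasivarieties of torsion-free groups are also the subject of Budkin's paper [Bu]. I have not been able to consult its text, and I claim no novelty for the bare existence of many such quasivarieties.

### New results

Boß's main theorem says that $\mathcal{LI}\not\subseteq\widetilde{\mathcal K}$ for $\mathcal K=\mathfrak A$. We prove this for every $\mathcal K$ for which it could hold.

**Theorem A.** *Let $\mathcal L$ be a non-trivial effective extension-closed quasivariety, for example $\mathcal{LI}$.*

1. *There is a finitely presented group $U\in\mathcal L$ such that $U\notin\widetilde{\mathcal K}$ for every quasivariety $\mathcal K$ with $\mathcal L\not\subseteq\mathcal K$.*
2. *For every quasivariety $\mathcal K\subsetneq\mathcal L$, the poset $(\mathcal P(\mathbb N),\subseteq)$ embeds in the poset of extension-closed quasivarieties between $\mathcal K$ and $\mathcal L$.*

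No effectiveness is assumed of $\mathcal K$. In particular, there are chains and antichains of $2^{\aleph_0}$ extension-closed quasivarieties between $\widetilde{\mathfrak A}$ and $\mathcal{LI}$. The theorem also applies when $\mathcal L$ is the class of left-orderable groups, of torsion-free groups, or of all groups.

The second theorem identifies Brodskiĭ's countable ordinal and shows that $\widetilde{\mathfrak A}$ differs from every effectively axiomatised class. Let $\omega_1^{CK}$ be the least non-recursive ordinal. Completeness refers to computable many-one reductions.

**Theorem B.** *Let $\mathcal K$ be an effective quasivariety that is not extension-closed, for example $\mathfrak A$.*

1. *The least $\alpha$ with $\mathcal K_\alpha=\widetilde{\mathcal K}$ is $\omega_1^{CK}$. For each $\alpha<\omega_1^{CK}$ there is a finitely presented group in $\widetilde{\mathcal K}\setminus\mathcal K_\alpha$.*
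2. *The set of quasi-identities of $\widetilde{\mathcal K}$ is $\Sigma^1_1$-complete. Hence $\widetilde{\mathcal K}$ has no r.e., or even hyperarithmetical, set of first-order axioms.*
3. *The set of finite presentations of groups in $\widetilde{\mathcal K}$ is $\Pi^1_1$-complete. If $\mathcal L\supseteq\mathcal K$ is an effective extension-closed quasivariety, the reductions can be chosen to output only presentations of groups in $\mathcal L$.*

**Corollary C.**

1. *Some finitely presented locally indicable group lies outside the smallest extension-closed quasivariety that contains all bi-orderable groups, all amenable groups, and all finitely generated groups with solvable word problem.*
2. *Some finitely presented locally indicable group outside $\widetilde{\mathfrak A}$ has no subgroup satisfying Boß's criterion. In particular, it does not contain $F$.*

The proofs use the following form of Higman's embedding theorem. An *r.e. presentation* has generators $x_0,x_1,\dots$ (possibly finitely many) and a program enumerating its relators.

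**Theorem D.** *There is an algorithm that, given an r.e. presentation of a group $R$, outputs a finite presentation of a group $R^*$ and a computable embedding $R\to R^*$, such that every non-trivial extension-closed quasivariety containing $R$ also contains $R^*$.*

Thus every recursively presented locally indicable group embeds in a finitely presented locally indicable group. The analogous statements were known for left-orderable groups [BG] and for torsion-free groups (see [Ch]).

### Sources of the ideas

Lemma 4.1 is a pointed version of Boß's argument. Theorem D combines Higman's theorem and rope trick [Hi] with Mihailova's fibre product [Mi]. One step in Proposition 4.2 comes from the mitoses of Baumslag, Dyer and Heller [BDH]. Section 5 uses Rosser-style self-reference, as in Mostowski's and Kripke's constructions of independent sentences.

We use Britton's lemma and Bass–Serre theory [LS, Se], and basic recursion theory [Ro]. We write $x^y=y^{-1}xy$, and $\langle\!\langle g\rangle\!\rangle$ for the normal closure of $g$.

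## 2. Pointed presentations

A *pointed presentation* $P=(G,g)$ is a finite presentation $G$ together with a word $g$ in its generators. We use the same letters for the group and the element they define. Identify the set $\mathbb P$ of pointed presentations computably with $\mathbb N$.

We say that $P$ *survives* in a group $A$ if some homomorphism $f\colon G\to A$ has $f(g)\ne1$. Otherwise $P$ *dies* in $A$. Survival is expressed by an existential sentence $\theta(P)$, and the negations of these sentences are exactly the quasi-identities.

For a quasivariety $\mathcal K$, let $S(\mathcal K)$ be the set of $P$ that survive in some member of $\mathcal K$. Put $\operatorname{Th}(\mathcal K)=\mathbb P\setminus S(\mathcal K)$. We use the following facts.

* **(2.1)** $\mathcal L\subseteq\mathcal K$ if and only if $S(\mathcal L)\subseteq S(\mathcal K)$.
* **(2.2)** $S(\mathcal K_\lambda)=\bigcup_{\alpha<\lambda}S(\mathcal K_\alpha)$ for limit $\lambda$.
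* **(2.3)** A finitely presented group $G$ lies in $\mathcal K$ if and only if, for every word $w$, either $w=1$ in $G$ or $(G,w)\in S(\mathcal K)$.
* **(2.4)** $\mathcal K$ is effective if and only if $\operatorname{Th}(\mathcal K)$ is r.e.

The first two hold because quasivarieties are defined by quasi-identities. The third follows from closure under subgroups and products. The fourth follows from the completeness theorem.

The class $\mathcal{LI}$ is well known to be extension-closed. It is also an effective quasivariety. Indeed, if a finitely generated group has finite abelianisation, finitely many of its relations already force this. So $A$ is locally indicable exactly when every $(G,g)$ with $G^{\rm ab}$ finite dies in $A$. Finiteness of $G^{\rm ab}$ is decidable.

For $X\subseteq\mathbb P$ and a group $A$, define the fully invariant subgroup
$$r_X(A)=\langle\, f(g) : (G,g)\in X,\ f\in\operatorname{Hom}(G,A)\,\rangle .$$
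Write $r_{\mathcal K}$ for $r_{\operatorname{Th}(\mathcal K)}$, and put
$$D(X)=\{(G,g)\in\mathbb P : g\in r_X(r_X(G))\}.$$

**Lemma 2.1.**

1. *$r_{\mathcal K}(A)$ is the smallest normal subgroup of $A$ with quotient in $\mathcal K$.*
2. *$\operatorname{Th}(\mathcal K\mathcal K)=D(\operatorname{Th}(\mathcal K))$.*
3. *For a finite presentation $G$, the set of words representing elements of $r_X(G)$ is r.e. in $X$, uniformly in $G$ and $X$. The operator $D$ is monotone, and $D(X)$ is r.e. in $X$, uniformly in $X$.*

*Proof.* (1) Let $N$ be the intersection of all normal subgroups of $A$ with quotient in $\mathcal K$. Then $A/N\in\mathcal K$, so $r_{\mathcal K}(A)\le N$.

Conversely, let $a\in N$, and introduce a constant $c_x$ for each $x\in A$. The axioms of $\mathcal K$ and the equations $c_xc_y=c_{xy}$ imply $c_a=1$. By compactness, finitely many of these equations suffice. They define a finite presentation $G$ on $c_a$ and the constants that occur in them. Then $(G,c_a)\in\operatorname{Th}(\mathcal K)$, and the homomorphism $c_x\mapsto x$ shows that $a\in r_{\mathcal K}(A)$.

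(2) Write $r=r_{\mathcal K}$. By (1), $G/r(r(G))\in\mathcal K\mathcal K$. On the other hand, if $N,E/N\in\mathcal K$, then every homomorphism $G\to E$ maps $r(G)$ into $N$, and therefore kills $r(r(G))$.

(3) Let $V\le G$. A word represents an element of $r_X(V)$ exactly when it equals, in $G$, a finite product of words $p(\bar v)^{\pm1}$, where $(\langle\bar x\mid\mathcal R\rangle,p)\in X$ and $\bar v$ is a tuple of words representing elements of $V$ that satisfy $\mathcal R$. This condition is r.e. in $X$ whenever membership in $V$ is. Apply this first to $V=G$ and then to $V=r_X(G)$. Monotonicity holds because $r_X(V)$ increases with both $X$ and $V$. ∎

## 3. Higman embeddings that preserve extension-closed quasivarieties

Let $K,R$ be groups, $L\le K$ a subgroup, and $\mu\colon L\to R$ a homomorphism. Define
$$E(K,L,\mu)=\langle\, K\times R,\ s \mid l^s=l\,\mu(l)\ \ (l\in L)\,\rangle .$$
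This is an HNN extension of $K\times R$ whose associated subgroups are $L$ and the graph of $\mu$. When $R=1$, we write it as $E(K,L,1)$. In that case the stable letter centralises $L$.

**Lemma 3.1.** *Let $\mathcal Q$ be a non-trivial extension-closed quasivariety.*

1. *$\mathcal Q$ contains all free groups and is closed under directed unions and free products.*
2. *Let $G$ be an amalgam or HNN extension with vertex groups in $\mathcal Q$. If some homomorphism from $G$ to a group in $\mathcal Q$ is injective on the edge group, then $G\in\mathcal Q$.*
3. *If $K,R\in\mathcal Q$, then $E(K,L,\mu)\in\mathcal Q$.*

*Proof.* (1) Directed unions preserve quasi-identities. The class $\mathcal Q$ contains $\mathbb Z$ or some $\mathbb Z/p$. In the second case it contains $\prod_n\mathbb Z/p^n$, and hence again $\mathbb Z$. So it contains all free abelian groups.

The derived series of a free group has free abelian factors and trivial intersection, so free groups lie in $\mathcal Q$. Finally, the natural map from a free product to the direct product of its factors has free kernel, by the Kurosh subgroup theorem.

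(2) The kernel acts on the Bass–Serre tree with trivial edge stabilisers. It is therefore a free product of a free group and subgroups of conjugates of vertex groups, so it lies in $\mathcal Q$ by (1). The image lies in $\mathcal Q$ too.

(3) Apply (2) to the retraction onto $K$ that kills $R$ and $s$. ∎

**Proof of Theorem D.** We use Higman's theorem [Hi]: every finitely generated group with an r.e. presentation embeds in a finitely presented group. Let $\mathcal Q$ be any non-trivial extension-closed quasivariety containing $R$. The construction will not depend on $\mathcal Q$.

*Step 1: three generators.* In the free group $\langle a,b\rangle$, the elements $a_i=a^{b^i}$ freely generate a subgroup $L_0$. Define $\mu_0\colon L_0\to R$ by $a_i\mapsto x_i$, and put $R_1=E(\langle a,b\rangle,L_0,\mu_0)$, with stable letter $s_0$. Then $R\le R_1\in\mathcal Q$. Since $x_i=a_i^{-1}a_i^{s_0}$, we can compute an r.e. presentation of $R_1$ on $a,b,s_0$. Write it as $R_1=\Phi/N$, with $\Phi$ free on $\xi_1,\xi_2,\xi_3$.

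*Step 2: a uniform embedding.* List all r.e. presentations on three generators by their programs, and form the free product of the groups they define. By the construction in Step 1 and Higman's theorem, this free product embeds in one finitely presented group $W$, which we fix once and for all.

The images in $W$ of the generators of the $e$-th factor are computable from $e$, because they are explicit words in three fixed elements of $W$. So we can compute words $w_1,w_2,w_3$ such that $\xi_j\mapsto w_j$ embeds $R_1$ in $W$. Add the generators $\xi_j$ and the relations $\xi_j=w_j$ to the presentation of $W$. This gives a finite presentation $W=\Psi/M$, where $\Psi$ is free of finite rank and
$$\Phi\le\Psi,\qquad M\cap\Phi=N.$$
The group $W$ need not lie in $\mathcal Q$. We use only its presentation.

*Step 3: the fibre product.* The subgroup
$$\Delta=\{(v,w)\in\Psi\times\Psi : vM=wM\}$$
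is generated by the pairs $(x,x)$, for $x$ in the basis of $\Psi$, and the pairs $(r,1)$, for $r$ a defining relator of $W$. Hence $K=E(\Psi\times\Psi,\Delta,1)$ has a computable finite presentation. Call its stable letter $t$. By Lemma 3.1, $K\in\mathcal Q$.

Identify $\Phi$ with $\Phi\times1$, so that $\Phi\cap\Delta=N$. Then $t$ centralises $N$. By Britton's lemma, a non-empty alternating product of elements of $\Phi\setminus N$ and $(\Phi\setminus N)^t$ is non-trivial. Thus
$$L:=\langle\Phi,\Phi^t\rangle=\Phi*_N\Phi^t .$$

*Step 4: the rope trick* (compare [FZ, Lemma 1.6]). Let $\mu\colon L\to R_1$ be the quotient map on $\Phi$ and trivial on $\Phi^t$. These two maps agree on $N$. Put $R^*=E(K,L,\mu)$. Then $R\le R_1\le R^*$, and $R^*\in\mathcal Q$ by Lemma 3.1.

Write $\bar\xi_j$ for the generators of the factor $R_1$, and $\bar w$ for a word $w\in\Phi$ rewritten in them. The group $R^*$ is defined by:

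* the relations of $K$;
* the relations saying that the $\bar\xi_j$ commute with the generators of $K$;
* $\xi_j^s=\xi_j\bar\xi_j$ and $(\xi_j^t)^s=\xi_j^t$, for $j=1,2,3$;
* $\bar w=1$, for $w\in N$.

The first three families are finite. For $w\in N$ they imply $w=w^t$, and hence
$$w\bar w=w^s=(w^t)^s=w^t=w .$$
So the last family is redundant, and we have computed a finite presentation of $R^*$. ∎

**Lemma 3.2.** *For every effective quasivariety $\mathcal M$ there is a finitely presented group $U_{\mathcal M}$ with the following properties.*

1. *$U_{\mathcal M}$ lies in every non-trivial extension-closed quasivariety containing $\mathcal M$.*
2. *If $\mathcal K$ is a quasivariety with $\mathcal M\not\subseteq\mathcal K$, then $(U_{\mathcal M},h)\in\operatorname{Th}(\mathcal K)$ for some $h\neq1$. In particular, $U_{\mathcal M}\notin\mathcal K$.*

*Proof.* Let $R$ be the restricted direct product of the groups $G/r_{\mathcal M}(G)$, over all finite presentations $G$. By Lemma 2.1, $R$ lies in $\mathcal M$ and has an r.e. presentation. Put $U_{\mathcal M}=R^*$. Theorem D gives (1).

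For (2), choose $(G,g)\in S(\mathcal M)\cap\operatorname{Th}(\mathcal K)$. Let $h$ be the image of $g$ under $G\to G/r_{\mathcal M}(G)\le U_{\mathcal M}$. Then $h\ne1$, and every homomorphism from $U_{\mathcal M}$ to a member of $\mathcal K$ kills $h$. ∎

## 4. A construction that forces one more extension

For pointed presentations $P'=(G',g')$ and $P=(G,g)$, write $P'\prec P$ if there is a homomorphism $\iota\colon G'\to G$ with
$$\iota(G')\le\langle\!\langle g\rangle\!\rangle\qquad\text{and}\qquad g\in\langle\!\langle\iota(g')\rangle\!\rangle .$$
Both normal closures are taken in $G$.

**Lemma 4.1.** *Suppose that $P'\prec P$ and that $P$ survives in a group $E$.*

1. *$P'$ survives in $E$.*
2. *If $N\trianglelefteq E$, then $P$ survives in $E/N$ or $P'$ survives in $N$.*

*Proof.* Choose $f\colon G\to E$ with $f(g)\ne1$. Since $g\in\langle\!\langle\iota(g')\rangle\!\rangle$, we have $f\iota(g')\ne1$. This proves (1). If $f(g)\notin N$, then $P$ survives in $E/N$. If $f(g)\in N$, then $f\iota(G')\le f(\langle\!\langle g\rangle\!\rangle)\le N$, so $P'$ survives in $N$. ∎

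Call $(G,g)$ *$\mathcal Q$-good* if $G\in\mathcal Q$ and $g\ne1$ in $G$.

**Proposition 4.2.** *There is a total computable function $J$ from programs to $\mathbb P$ with the following properties. Suppose that the program $p$ computes an everywhere defined sequence $P_0,P_1,\dots$ in $\mathbb P$. Then:*

1. *$P_i\prec J(p)$ for all $i$.*
2. *If $\mathcal Q$ is an extension-closed quasivariety and every $P_i$ is $\mathcal Q$-good, then $J(p)$ is $\mathcal Q$-good.*

It will matter that $J(p)$ is defined even when $p$ fails to halt on some inputs.

*Proof.* First suppose that all $P_i=(G_i,g_i)$ are defined, and let $G_*$ be the free product of the $G_i$. Define
$$
\begin{aligned}
A&=\langle\, G_*,\,y,\,z \mid z=y^{-1}y^{g_i}\ \ (i\in\mathbb N)\,\rangle,\\
B&=\langle\, \hat A\times A,\ u\mid \hat x^{\,u}=\hat x\,x\ \ (x\in A)\,\rangle,\\
C&=\langle\, B,\ t\mid u^t=z\,\rangle .
\end{aligned}
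$$
Here $x\mapsto\hat x$ is an isomorphism from $A$ onto a second copy $\hat A$, and it is enough to impose the relations of $B$ on generators of $A$. Put $J(p)=(C^*,z)$, using Theorem D.

To define $J$ on all programs, present $A$ on the generators $y$, $z$ and $x_{i,j}$ $(i,j\in\mathbb N)$ as follows. Run $p$ on all inputs in parallel. When it returns $P_i$, with $k$ generators say, enumerate the relators of $G_i$ in the letters $x_{i,0},\dots,x_{i,k-1}$, the relations $x_{i,j}=1$ for $j\ge k$, and the relation $z=y^{-1}y^{g_i}$. A program for this enumeration can be written down without running $p$. The same is then true for $B$ and $C$. So $J$ is total and computable.

(1) Let $\iota\colon G_i\to C^*$ be the natural map. For $x\in A$ we have $x=\hat x^{-1}\hat x^{\,u}\in\langle\!\langle u\rangle\!\rangle$, and $u$ is conjugate to $z$ in $C$. Hence $\iota(G_i)\le\langle\!\langle z\rangle\!\rangle$. Also $z=y^{-1}g_i^{-1}yg_i\in\langle\!\langle\iota(g_i)\rangle\!\rangle$.

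(2) The class $\mathcal Q$ is non-trivial because it contains $G_0$. So Lemma 3.1 applies, and $G_*\in\mathcal Q$.

*The group $A$.* Eliminating $z$ gives $A=E(G_*,V,1)$, with stable letter $y$ and
$$V=\langle\, g_ig_0^{-1}: i\in\mathbb N\,\rangle .$$
Thus $A\in\mathcal Q$.

We claim that $g_0\notin V$. Since $g_i\ne1$, there is a bijection $G_i\times\mathbb N\to\mathbb N$ sending $(1,0)$ to $0$ and $(g_i,0)$ to $1$. It transports right multiplication to a right action of $G_i$ on $\mathbb N$ with $0\cdot g_i=1$. Together these actions define an action of $G_*$ in which $V$ fixes $0$ and $g_0$ does not. This proves the claim. By Britton's lemma, $z=y^{-1}g_0^{-1}yg_0$ has infinite order in $A$.

*The group $B$.* We have $B=E(\hat A,\hat A,\hat x\mapsto x)$, so $A\le B\in\mathcal Q$. The element $u$ has infinite order, and killing $\hat A\times A$ defines a retraction $B\to\langle u\rangle$.

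*The group $C$.* Both $u$ and $z$ have infinite order, so $C$ is an HNN extension of $B$. In particular $z\ne1$ in $C$. Put $B_k=B^{t^k}$, $u_k=u^{t^k}$ and $z_k=z^{t^k}$, so that $z_k=u_{k+1}$. The kernel of the $t$-exponent map $C\to\mathbb Z$ is the directed union of the iterated amalgams
$$C_{m,m}=B_m,\qquad C_{m,n+1}=C_{m,n}*_{z_n=u_{n+1}}B_{n+1}\qquad(m\le n).$$

The retraction $B_{n+1}\to\langle u_{n+1}\rangle$ induces a retraction $C_{m,n+1}\to C_{m,n}$, which is injective on the edge group. By Lemma 3.1(2) and induction on $n$, every $C_{m,n}$ lies in $\mathcal Q$. Hence so do their union, the extension $C$, and finally $C^*$. Since $C$ embeds in $C^*$, we have $z\ne1$ in $C^*$. ∎

We use Kleene's recursion theorem in the following form. If $(\varphi_c)$ is the standard numbering of the partial computable functions and $\psi$ is computable, then $\varphi_c=\psi(c,\cdot)$ for some $c$.

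## 5. Proof of Theorem A

Let $U=U_{\mathcal L}$ be the group from Lemma 3.2. It lies in $\mathcal L$. Let $\mathcal K$ be a quasivariety with $\mathcal L\not\subseteq\mathcal K$. By the same lemma there is an $\mathcal L$-good pointed presentation
$$O=(U,h)\in\operatorname{Th}(\mathcal K).$$

**Proposition 5.1.** *There are pointed presentations $P_{i,n}$ and groups $A_i\in\mathcal L$, for $i,n\in\mathbb N$, such that:*

* *(a) $O\prec P_{i,n}$ and $P_{i,n+1}\prec P_{i,n}$ for all $i,n$;*
* *(b) $P_{i,0}$ survives in $A_i$, while $P_{j,m}$ dies in $A_i$ for all $j\ne i$ and all $m$.*

*Proof.* Regard each $\varphi_c$ as a partial function $\mathbb N^2\to\mathbb P$. A *witness for $c$* consists of:

* an index $i$ and a finite set $Z\subseteq(\mathbb N\setminus\{i\})\times\mathbb N$;
* halting computations of $\varphi_c(i,0)$ and of $\varphi_c(j,m)$ for all $(j,m)\in Z$;
* a formal proof, from the axioms of $\mathcal L$, of the sentence
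$$\theta(\varphi_c(i,0))\ \longrightarrow\ \bigvee_{(j,m)\in Z}\theta(\varphi_c(j,m)).\tag{5.1}$$

An empty disjunction is false. Since $\mathcal L$ is effective, there is an algorithm $\mathsf{Find}(c)$ that halts exactly when a witness for $c$ exists, and then outputs the index $i$ of one such witness.

Define $\psi(c,i,n)$ by running $\mathsf{Find}(c)$ for $n$ steps.

* If it has not halted, put $\psi(c,i,n)=J(p)$, where $p$ is a program, computed from $c,i,n$, for the sequence $O,\ \varphi_c(i,n+1),\ \varphi_c(i,n+1),\dots$.
* If it has halted with output $i$, put $\psi(c,i,n)=O$.
* If it has halted with another output, put $\psi(c,i,n)=(U,1)$. This pointed presentation dies in every group.

Since $J$ is total, $\psi$ is a total computable function. Choose $c$ with $\varphi_c=\psi(c,\cdot,\cdot)$, and put $P_{i,n}=\varphi_c(i,n)$. All the $P_{i,n}$ are defined, so Proposition 4.2 applies whenever the first case occurs.

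*Claim: $\mathsf{Find}(c)$ does not halt.* Suppose it halts at step $n_0$ with output $i$.

Then $P_{i,n_0}=O$ is $\mathcal L$-good. By Proposition 4.2(2) and downward induction on $n$, $P_{i,0}$ is $\mathcal L$-good. So it survives in its own group $G$, and $G\in\mathcal L$.

For $j\ne i$ and $m\ge n_0$, the presentation $P_{j,m}$ dies in every group. For $m<n_0$ we have $P_{j,m+1}\prec P_{j,m}$. By Lemma 4.1(1) and downward induction, $P_{j,m}$ dies in every group for all $m$.

Hence (5.1) is false in $G$, although it has a proof from the axioms of $\mathcal L$. This contradiction proves the claim.

By the claim, the first case in the definition of $\psi$ always occurs, and Proposition 4.2(1) gives (a). The claim also shows that no sentence of the form (5.1) is provable from the axioms of $\mathcal L$. So for each $i$ these axioms are consistent with
$$\{\theta(P_{i,0})\}\cup\{\neg\theta(P_{j,m}) : j\ne i,\ m\in\mathbb N\}.$$
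A model $A_i$ of this theory satisfies (b). ∎

Let $\mathcal N(i)$ be the quasivariety of all groups in which $P_{i,n}$ dies for every $n$. Since $O\prec P_{i,n}$, Lemma 4.1(1) gives $\mathcal K\subseteq\mathcal N(i)$.

The class $\mathcal N(i)$ is extension-closed. Indeed, if $P_{i,n}$ survives in $E$ and $N\trianglelefteq E$, then by Lemma 4.1(2) either $P_{i,n}$ survives in $E/N$ or $P_{i,n+1}$ survives in $N$. Therefore $\widetilde{\mathcal K}\subseteq\mathcal N(i)$. By (b),
$$A_i\in\mathcal N(j)\iff i\ne j .$$

In particular $A_0\in\mathcal L\setminus\widetilde{\mathcal K}$. Lemma 3.2(2), applied to $\widetilde{\mathcal K}$, now gives $U\notin\widetilde{\mathcal K}$. The group $U$ does not depend on $\mathcal K$, so this proves part (1).

For part (2), suppose that $\mathcal K\subsetneq\mathcal L$. For $X\subseteq\mathbb N$ put
$$\mathcal Q(X)=\mathcal L\cap\bigcap_{j\notin X}\mathcal N(j).$$
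This is an extension-closed quasivariety between $\mathcal K$ and $\mathcal L$. It increases with $X$, and it contains $A_i$ exactly when $i\in X$. Hence $\mathcal Q(X)\subseteq\mathcal Q(Y)$ if and only if $X\subseteq Y$. ∎

## 6. Proof of Theorem B

We use two classical results.

**Trees** ([Ro, Ch. 16], [Sa, Chs. I–II]). There is a uniformly computable sequence of non-empty trees $T_e\subseteq\mathbb N^{<\mathbb N}$ such that
$$\mathrm{WF}=\{e: T_e\text{ has no infinite branch}\}$$
is $\Pi^1_1$-complete, and the ranks of the trees $T_e$ with $e\in\mathrm{WF}$ are unbounded in $\omega_1^{CK}$. Here the rank of a node is the least ordinal greater than the ranks of all its children, and the rank of a tree is that of its root.

**Spector's theorem** [Sp]. Let $\Gamma\colon\mathcal P(\mathbb N)\to\mathcal P(\mathbb N)$ be monotone, and suppose that the relation $n\in\Gamma(Y)$ is arithmetical. Put $I_0=\varnothing$ and $I_{\alpha+1}=\Gamma(I_\alpha)$, and take unions at limits. Then $I_{\omega_1^{CK}}$ is the least fixed point of $\Gamma$, and it is a $\Pi^1_1$ set.

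Let $\mathcal K$ be effective and not extension-closed. In particular, $\mathcal K$ is non-trivial.

### Upper bounds

For $Y\subseteq\mathbb P$ put
$$\Gamma(Y)=S(\mathcal K)\cup\bigl(\mathbb P\setminus D(\mathbb P\setminus Y)\bigr).$$
By (2.4) and Lemma 2.1(3), $\Gamma$ is monotone and arithmetical. Since $r_{\mathbb P}(A)=A$ for every group $A$, we have $\Gamma(\varnothing)=S(\mathcal K)$. Lemma 2.1(2) gives $\Gamma(S(\mathcal K_\alpha))=S(\mathcal K_{\alpha+1})$. Together with (2.2), this yields $I_{1+\alpha}=S(\mathcal K_\alpha)$ for all $\alpha$.

By Spector's theorem and (2.1), $\mathcal K_{\omega_1^{CK}}=\widetilde{\mathcal K}$, and $S(\widetilde{\mathcal K})$ is $\Pi^1_1$. By (2.3), the set of finite presentations of groups in $\widetilde{\mathcal K}$ is also $\Pi^1_1$.

### Encoding trees

The quasivariety $\mathcal K_1$ is effective by Lemma 2.1, and it is not contained in $\mathcal K$. Lemma 3.2 with $\mathcal M=\mathcal K_1$ provides a $\widetilde{\mathcal K}$-good pointed presentation $O\in\operatorname{Th}(\mathcal K)$. For $\mathcal K=\mathfrak A$, one can simply take the free group on $a,b$ with the word $[a,b]$.

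For $\sigma\in\mathbb N^{<\mathbb N}$ put $\psi(c,e,\sigma)=J(p)$, where $p$ is a program, computed from $c,e,\sigma$, for the sequence
$$0\mapsto O,\qquad n+1\mapsto\begin{cases}\varphi_c(e,\sigma n)&\text{if }\sigma n\in T_e,\\ O&\text{otherwise.}\end{cases}$$
Again $\psi$ is total and computable. Choose $c$ with $\varphi_c=\psi(c,\cdot,\cdot)$, and put $P_{e,\sigma}=\varphi_c(e,\sigma)$. All these presentations are defined, so Proposition 4.2 gives
$$O\prec P_{e,\sigma},\qquad\text{and}\qquad P_{e,\sigma n}\prec P_{e,\sigma}\ \text{ whenever }\sigma n\in T_e.\tag{6.1}$$
Write $P_{e,\varnothing}=(G_e,g_e)$.

**Lemma 6.1.**

1. *If $e\in\mathrm{WF}$, then $(G_e,g_e)$ is $\widetilde{\mathcal K}$-good.*
2. *If $(G_e,g_e)\in S(\mathcal K_\alpha)$, then $e\in\mathrm{WF}$ and $T_e$ has rank at most $\alpha$.*

*Proof.* (1) By Proposition 4.2(2) and induction on the rank of $\sigma\in T_e$, every $P_{e,\sigma}$ is $\widetilde{\mathcal K}$-good.

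(2) For $P\in S(\widetilde{\mathcal K})$, let $\rho(P)$ be the least $\beta$ with $P\in S(\mathcal K_\beta)$. Suppose that $\rho(P_{e,\sigma})$ is defined. It is not $0$, by Lemma 4.1(1), since $O\prec P_{e,\sigma}$ and $O\in\operatorname{Th}(\mathcal K)$. It is not a limit, by (2.2). So it equals $\beta+1$ for some $\beta$.

Thus $P_{e,\sigma}$ survives in a group $E$ that has a normal subgroup $N$ with $N,E/N\in\mathcal K_\beta$. By minimality it dies in $E/N$. By (6.1) and Lemma 4.1(2), $P_{e,\sigma n}$ survives in $N$ for each child $\sigma n\in T_e$. Hence $\rho(P_{e,\sigma n})\le\beta$.

It follows that $\sigma\mapsto\rho(P_{e,\sigma})$ is defined on all of $T_e$, decreases strictly from parent to child, and is at most $\alpha$ at the root. This proves (2). ∎

### Conclusion

*Part (1).* Given $\alpha<\omega_1^{CK}$, choose $e\in\mathrm{WF}$ such that $T_e$ has rank greater than $\alpha$. By Lemma 6.1, $G_e\in\widetilde{\mathcal K}\setminus\mathcal K_\alpha$. We have already shown that $\mathcal K_{\omega_1^{CK}}=\widetilde{\mathcal K}$.

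*Part (2).* By Lemma 6.1, $e\in\mathrm{WF}$ if and only if $(G_e,g_e)\in S(\widetilde{\mathcal K})$. So $S(\widetilde{\mathcal K})$ is $\Pi^1_1$-complete, and its complement $\operatorname{Th}(\widetilde{\mathcal K})$ is $\Sigma^1_1$-complete. The consequences of a hyperarithmetical set of axioms form a hyperarithmetical set, so $\widetilde{\mathcal K}$ has no such axioms.

*Part (3).* Let $\mathcal L\supseteq\mathcal K$ be an effective extension-closed quasivariety. The class of all groups is one choice. Since $\mathcal L\ne\mathcal K$, Theorem A gives a finitely presented $U\in\mathcal L\setminus\widetilde{\mathcal K}$.

Put $\bar G_e=G_e/r_{\mathcal L}(G_e)$. By Lemma 2.1, it has an r.e. presentation computable from $e$. Define an r.e. presentation $U_e$ on the generators of $U$ as follows: wait for a proof that $g_e=1$ in $\bar G_e$, and if one appears, enumerate the relators of $U$. Thus $U_e=U$ if $g_e=1$ in $\bar G_e$, and $U_e$ is free otherwise. Put
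$$H_e=(\bar G_e\times U_e)^* .$$
This finite presentation is computable from $e$, and $H_e\in\mathcal L$ by Theorem D.

If $e\in\mathrm{WF}$, then $G_e\in\widetilde{\mathcal K}\subseteq\mathcal L$ and $g_e\ne1$. So $\bar G_e=G_e$ and $U_e$ is free. Hence $H_e\in\widetilde{\mathcal K}$ by Theorem D.

If $e\notin\mathrm{WF}$, there are two cases. If $g_e\ne1$ in $\bar G_e$, then $\bar G_e\notin\widetilde{\mathcal K}$ by Lemma 6.1(2). Otherwise $U_e=U\notin\widetilde{\mathcal K}$. In both cases $H_e\notin\widetilde{\mathcal K}$.

So $e\mapsto H_e$ reduces $\mathrm{WF}$ to membership in $\widetilde{\mathcal K}$, and it outputs only presentations of groups in $\mathcal L$. ∎

## 7. Proof of Corollary C

(1) We give one $\mathcal{LI}$-good pointed presentation for each of the three classes.

*Bi-orderable groups.* Let $P_0=(\langle a,b\mid a^2=b^2\rangle,\ ab^{-1})$. The group is the Klein bottle group $\mathbb Z\rtimes\mathbb Z$, so $P_0$ is $\mathcal{LI}$-good. It dies in every bi-orderable group, since square roots are unique in such groups.

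*Amenable groups.* Let $P_1=(G,g)$, where $G$ is the Lodha–Moore group and $g$ is a non-trivial commutator. The group $G$ is finitely presented and non-amenable [LM]. It is a subgroup of Monod's bi-orderable group of piecewise projective homeomorphisms of the line [Mo], so it is locally indicable. All its proper quotients are abelian [BLR]. Thus $P_1$ is $\mathcal{LI}$-good and dies in every amenable group.

*Groups with solvable word problem.* Let $X,Y\subseteq\mathbb N$ be disjoint, recursively inseparable r.e. sets, and put
$$R=\langle\, z,x_0,x_1,\dots\mid x_i=1\ (i\in X),\ \ x_i=z\ (i\in Y)\,\rangle .$$
This group is free and $z\neq1$, so $P_2=(R^*,z)$ is $\mathcal{LI}$-good. Suppose that $f$ maps $R^*$ to a finitely generated group with solvable word problem, and that $f(z)\ne1$. Then $\{i:f(x_i)=1\}$ is a recursive set separating $X$ from $Y$, which is impossible. So $P_2$ dies in every such group.

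Apply Proposition 4.2 to the sequence $P_0,P_1,P_2,P_2,\dots$. The result is $\mathcal{LI}$-good, and by Lemma 4.1(1) it dies in every group of the three classes. So the quasivariety $\mathcal K$ that they generate does not contain $\mathcal{LI}$. By Theorem A, $U_{\mathcal{LI}}\notin\widetilde{\mathcal K}$.

(2) Let $\mathcal Z$ be the set of finite presentations of locally indicable groups that have no subgroup satisfying Boß's criterion. We check that $\mathcal Z$ is arithmetical.

Local indicability is an arithmetical condition by (2.3) and (2.4). A homomorphism between finitely presented groups is given by a finite tuple of words, and equality of words is r.e. So being a homomorphism, being injective, and having image in the commutator subgroup are arithmetical conditions. So is being non-abelian. Finally, all proper quotients of $G$ are abelian exactly when, for each word $w\ne1$, the generators commute in $G/\langle\!\langle w\rangle\!\rangle$. Quantifying over finite presentations and tuples of words shows that $\mathcal Z$ is arithmetical.

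By Boß's criterion, $\mathcal Z$ contains all finite presentations of groups in $\widetilde{\mathfrak A}$. By Theorem B(3), the set of those presentations is not arithmetical. So the inclusion is strict. ∎
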